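\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\nf{\mathfrak{n}}
\def\done{\hskip.15in $\square$}

\title{\textbf{Equivariant positivity by a single degeneration}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $T \subset B$ be a maximal torus and a Borel subgroup of a complex
semisimple group $G$.  The equivariant cohomology ring $H^*_T(G/B)$ has a
basis $\{x_w\}$ dual to the classes of the Schubert varieties, and its
structure constants, defined by
$$
x_u x_v = \sum_w a^w_{uv}\, x_w ,
$$
are polynomials in the characters of $T$.  Confirming a conjecture of
Peterson, Graham \cite{Graham} showed that they are polynomials in the
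positive roots with nonnegative integer coefficients.  His main result
\cite[Theorem 3.1]{Graham} is considerably more general.  It applies to any
connected solvable group $B = TN$ and any complete $B$-variety $X$, possibly
singular, on which the unipotent radical $N$ has finitely many orbits.  We
give a short proof of the theorem in this generality.

Graham's argument adapts one of Kumar and Nori \cite{KN}; for the
non-equivariant statement about cycles see also Hirschowitz
\cite{Hirschowitz}.  It makes the diagonal of $X \times X$ invariant
gradually, by climbing a chain of subgroups of $N \times N$.  At each stage
one sweeps out a cycle along a one-dimensional homogeneous space,
compactifies that space equivariantly to $\P^1$, applies Brion's relation
\cite{Brion} for the divisor of a rational eigenfunction, and pushes
forward.  This is the method of \cite[\S 19.4]{AF} and of the recent
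refinement by Gao and Xiong \cite{GX}.  A second method, due to Anderson
\cite{Anderson1, Anderson3}, applies transversality to a group acting on the
mixed space.  It needs $X$ to be homogeneous, so it does not give the general
theorem.  A variant of it \cite[Remark 3.12]{Anderson2} reduces the case of
flag varieties to the theorem of Kumar and Nori.

Our proof rests on the observation that a translation of $N$, seen from far
away, looks like the identity map.  The graph
$\{(n,p,np)\} \subset N \times X \times X$ of the action is stable under
$N \times N$, which acts on the first factor by left and right translations.
Shrink the first factor towards the identity element, leaving $X \times X$
alone.  In the limit the translations disappear, so the limit of the graph is
stable under $N \times N$ acting on $X \times X$ \emph{only}.  Now set the
coordinates on $N$ equal to zero.  The graph yields the diagonal, and its
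limit yields orbit closures multiplied by products of weights.  This is the
whole proof.  One family over $\A^1$ replaces the induction on the group, and
with it go the induced spaces, the compactifications, Brion's relation and
the pushforwards.  No transversality or fixed point theorem is used, and the
non-equivariant theorem is not assumed.

Several ingredients are borrowed.  The reduction to the diagonal, and the
idea of sweeping out a cycle by the group, are from \cite{KN, Graham}.  The
shrinking maps are the dilations used in Pansu's work on the large-scale
geometry of nilpotent groups \cite{Pansu}.  Cutting by coordinate hyperplanes
is a standard way to see that multidegrees are positive (cf.\
\cite{Joseph, KM}).  What appears to be new is the use of the dilations to
obtain invariance under the whole group at once.  The proof also shows that
only squarefree monomials in the weights are needed; for Schubert structure
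constants this was observed by Knutson (see the acknowledgements of
\cite{Anderson3}).

\section{Preliminaries} \label{s.prelim}

Everything in this section is standard.  Schemes are separated and of finite
type over $\C$.  A variety may be reducible, but a subvariety is always
closed, reduced and irreducible.

Let $T$ be a torus with character group $\hat T$.  For a $T$-scheme $M$, the
groups $H^*_T(M)$, $H^T_*(M)$ and $A^T_*(M)$ are the integral cohomology,
Borel--Moore homology and Chow groups of the mixed space $M_T$, a bundle with
fiber $M$ over a product of large projective spaces \cite{EG, AF}.  Write
$\C_\alpha$ for the one-dimensional representation of weight $\alpha$.
Sending $\alpha$ to $c_1^T(\C_\alpha)$ identifies the symmetric algebra
$S(\hat T)$ with $H^*_T = H^*_T(pt)$.  The cycle map
$A^T_*(M) \to H^T_*(M)$ is $H^*_T$-linear and preserves fundamental classes,
so relations among such classes may be proved in $A^T_*(M)$.

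We use two facts of intersection theory, both applied on mixed spaces.

\begin{enumerate}
\item[(A)] Let $T$ act trivially on $\A^1$.  If $Z \subset \A^1 \times M$ is a
$T$-stable subvariety dominating $\A^1$, then its scheme-theoretic fibers
satisfy $[Z_0]_T = [Z_1]_T$ in $A^T_*(M)$.

\item[(B)] Intersection with the divisor $M = \{0\} \times M$ is an
$H^*_T$-linear map $A^T_*(\C_\alpha \times M) \to A^T_*(M)$.  For a $T$-stable
subvariety $W$ it is given by
$$
[W]_T \longmapsto
\begin{cases}
[W \cap M]_T & \text{if } W \not\subset M, \\
\alpha\,[W]_T & \text{if } W \subset M.
\end{cases}
$$
\end{enumerate}
Fact (A) is rational equivalence \cite[\S 1.6]{Fulton}.  Fact (B) is the
definition of intersection with a divisor
\cite[Definition 2.3 and Proposition 2.6]{Fulton}, the normal bundle here
being $\C_\alpha$.  The class of a scheme such as $Z_0$ or $W \cap M$ is the
sum of the classes of its irreducible components, with positive
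multiplicities.

If $X$ is a complete $T$-variety, $Y \subset X$ a $T$-stable subvariety and
$x \in H^*_T(X)$, we write $\int_Y x \in H^*_T$ for the pushforward of
$x \cap [Y]_T$ to a point.  Let $x \times x' \in H^*_T(X \times X)$ be the
product of the pullbacks of $x$ and $x'$ from the two factors.  For classes
of even degree,
\begin{equation} \label{e.fubini}
\int_{Y \times Y'} x \times x' = \int_Y x \cdot \int_{Y'} x' .
\end{equation}
Indeed, for the torus $T \times T$ the mixed space of $X \times X$ is
$X_T \times X_T$, and the formula expresses the compatibility of cross
products with fundamental classes, cap products and pushforward.  Restricting
to the diagonal torus gives (\ref{e.fubini}).

The next proposition sets up the bases that occur in the theorem.  It is
known (see \cite{Arabia, Graham}), and we recall the proof to keep the paper
self-contained.  Let $\delta : X \to X \times X$ be the diagonal map.

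\begin{proposition} \label{p.basis}
Let $B = TN$ be a connected solvable group with maximal torus $T$ and
unipotent radical $N$.  Let $X$ be a complete $B$-variety with finitely many
$N$-orbits $X_i^0$, and let $X_i$ be their closures.
\begin{enumerate}
\item[(a)] Each $X_i^0$ is $B$-stable and is an affine space.
\item[(b)] The $[X_i]_T$ form an $H^*_T$-basis of $H^T_*(X)$, and $H^*_T(X)$
has a unique basis $\{x_j\}$ with $\int_{X_i} x_j = \delta_{ij}$.
\item[(c)] If $[\delta(X_k)]_T = \sum_{i,j} f_{ij}\,[X_i \times X_j]_T$ with
$f_{ij} \in H^*_T$, then $f_{ij}$ is the coefficient of $x_k$ in $x_i x_j$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof:} (a) The irreducible set $T X_i^0$ is a finite union of
$N$-orbits $tX_i^0$ of equal dimension, so it is a single orbit.  Orbits of
unipotent groups are affine spaces \cite{Rosenlicht}.

(b) Number the orbits by increasing dimension, so that each union
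$X_1^0 \cup \dots \cup X_i^0$ is closed.  Since $X_i^0$ is smooth and
contractible, $H^T_*(X_i^0)$ is free on the fundamental class.  It lies in
even degrees, so the long exact homology sequences of this filtration break
up, and the $[X_i]_T$ form a basis.  Likewise the $[X_i]$ form a basis of
$H_*(X)$.  The fiber and base of $X_T$ thus have only even cohomology.  By
the Leray--Hirsch theorem, the basis of $H^*(X)$ dual to $\{[X_i]\}$ lifts to
a homogeneous basis $\{y_j\}$ of $H^*_T(X)$.  The element $\int_{X_i} y_j$ has
degree $2(\dim X_j - \dim X_i)$; it vanishes if this is negative and equals
$\delta_{ij}$ if this is zero.  So these elements form a unitriangular
matrix, and inverting it gives the $x_j$.

(c) The coefficient is
$\int_{X_k} x_i x_j = \int_{\delta(X_k)} x_i \times x_j$, which equals
$f_{ij}$ by (\ref{e.fubini}). \done

\section{The positivity theorem}

In this section $B = TN$ is any connected solvable group, and
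$\alpha_1, \dots, \alpha_d$ are the weights of $T$ on $\nf = \mbox{Lie }N$,
listed with multiplicity.  For $S \subset \{1, \dots, d\}$ put
$\alpha_S = \prod_{i \in S} \alpha_i$, with $\alpha_\emptyset = 1$.  Graham's
main theorem is the following.

\begin{theorem} \label{t.main}
Let $X$ be a complete $B$-variety with finitely many $N$-orbits, and let
$\{x_i\}$ be the basis of $H^*_T(X)$ dual to the classes of the orbit
closures $X_i$.  In the expansion
$$
x_i x_j = \sum_k a^k_{ij}\, x_k ,
$$
every $a^k_{ij}$ is a linear combination of the monomials $\alpha_S$ with
nonnegative integer coefficients.
\end{theorem}

Graham deduces this from a statement about cycles
\cite[Theorem 3.2]{Graham}.  We do not need that statement, but the same
argument proves it.

\begin{theorem} \label{t.cycles}
Let $X$ be any $B$-scheme and $Y \subset X$ a $T$-stable subvariety.  In
$A^T_*(X)$, and hence in $H^T_*(X)$, the class $[Y]_T$ is a nonnegative
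integer combination of classes $\alpha_S [D]_T$, where the $D$ are $B$-stable
subvarieties of $X$.
\end{theorem}

The exponential map $\nf \to N$ is a $T$-equivariant isomorphism of
varieties, and we use it to identify $N$ with $\nf$.  The identity element
becomes $0$, and the group law is given by the Baker--Campbell--Hausdorff
formula, which is a finite sum \cite[Chapter 14]{Milne}.  Let
$\nf = \nf^1 \supset \nf^2 \supset \cdots$ be the lower central series, so
that $[\nf^i, \nf^j] \subset \nf^{i+j}$.  Choose a $T$-stable complement
$V_j$ to $\nf^{j+1}$ in $\nf^j$.  For $s \neq 0$, the \emph{dilation}
$\lambda_s$ is the linear map of $\nf = \bigoplus_j V_j$ that multiplies
$V_j$ by $s^j$.  It commutes with $T$; it need not respect the group law.

\begin{lemma} \label{l.dilation}
For $g, h \in N$ there is a polynomial map $P : \A^1 \times \nf \to \nf$ such
that
$$
\lambda_s \bigl( h \cdot \lambda_s^{-1}(z) \cdot g^{-1} \bigr)
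 = z + s\,P(s,z) \qquad (s \neq 0,\ z \in \nf).
$$
\end{lemma}

\noindent{\bf Proof:} By the Baker--Campbell--Hausdorff formula,
$h \cdot y \cdot g^{-1} - y$ is a linear combination of iterated brackets
(of length at least one) in $g, h, y$, each containing $g$ or $h$.
Substitute $y = \lambda_s^{-1}(z) = \sum_j s^{-j} z_j$, where $z_j \in V_j$,
and expand.  A bracket whose $z$-entries are $z_{j_1}, \dots, z_{j_r}$ carries
the factor $s^{-m}$, where $m = j_1 + \dots + j_r \ge 0$.  As it also contains
$g$ or $h$, it lies in $\nf^{m+1}$, and on this subspace $\lambda_s$ is
divisible by $s^{m+1}$. \done

\bigskip

\noindent{\bf Proof of Theorem \ref{t.main}:} Write
$\nf = \C_{\alpha_1} \times \dots \times \C_{\alpha_d}$, and let
$$
\sigma : A^T_*(\nf \times X \times X) \longrightarrow A^T_*(X \times X)
$$
be the composite of the $d$ maps (B), which set the coordinates on $\nf$
equal to zero in turn.  Fix $k$.

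\medskip

\emph{Step 1: the degeneration.}  The graph
$$
\Gamma = \{ (n, p, np) : n \in N,\ p \in X_k \}
$$
is a $T$-stable subvariety of $\nf \times X \times X$.  It projects
isomorphically onto $\nf \times X_k$, so its successive hyperplane sections
are proper, reduced and irreducible.  The last one is $\delta(X_k)$; thus
$\sigma [\Gamma]_T = [\delta(X_k)]_T$.  Let $Z$ be the closure in
$\A^1 \times \nf \times X \times X$ of
$$
Z' = \{ (s, \lambda_s(n), p, np) : s \neq 0,\ n \in N,\ p \in X_k \}.
$$
The set $Z'$ is the image of $\G_m \times \Gamma$ under a $T$-equivariant
automorphism of $\G_m \times \nf \times X \times X$.  Hence $Z$ is a
$T$-stable subvariety with $Z_1 = \Gamma$, and (A) gives
\begin{equation} \label{e.limit}
[\delta(X_k)]_T = \sigma [Z_0]_T .
\end{equation}

\emph{Step 2: the limit is invariant.}  Given $g, h \in N$, take $P$ as in
Lemma \ref{l.dilation}.  The morphism
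$$
(s, z, p, q) \longmapsto (s,\ z + sP(s,z),\ gp,\ hq)
$$
sends $(s, \lambda_s(n), p, np)$ to $(s, \lambda_s(n'), p', n'p')$, where
$n' = hng^{-1}$ and $p' = gp$.  So it maps $Z'$ into itself, and therefore
maps $Z$ into itself.  Putting $s = 0$, we find that the set $Z_0$ is stable
under the action
\begin{equation} \label{e.action}
(g,h) \cdot (z,p,q) = (z, gp, hq)
\end{equation}
of $N \times N$, which does not move $z$.

\medskip

\emph{Step 3: cutting.}  Call a closed subset of $\nf \times X \times X$
\emph{invariant} if it is stable under both $T$ and the action
(\ref{e.action}).  The set $Z_0$ is invariant, and so is the zero set of each
coordinate on $\nf$.  Intersections of invariant sets are invariant.  So are
irreducible components of invariant sets, because the groups are connected.
By (B), the cut by the $i$th coordinate therefore either replaces an
invariant subvariety by an effective sum of invariant subvarieties, or keeps
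it and multiplies its class by $\alpha_i$.  After the $d$ cuts we are left
with $(N \times N)$-stable subvarieties of $X \times X$.  There are finitely
many orbits, so these are orbit closures $X_i \times X_j$.  Thus
(\ref{e.limit}) becomes
$$
[\delta(X_k)]_T = \sum_{i,j,S} c_{ijS}\, \alpha_S\, [X_i \times X_j]_T
$$
with integers $c_{ijS} \ge 0$, and $a^k_{ij} = \sum_S c_{ijS}\, \alpha_S$ by
Proposition \ref{p.basis}(c). \done

\bigskip

\noindent{\bf Proof of Theorem \ref{t.cycles}:} Replace $X \times X$ by $X$,
and let $Z \subset \A^1 \times \nf \times X$ be the closure of
$\{ (s, \lambda_s(n), ny) : s \neq 0,\ n \in N,\ y \in Y \}$.  The fiber $Z_1$
is isomorphic over $\nf$ to $\nf \times Y$, so $[Y]_T = \sigma[Z_0]_T$ as in
Step 1.  For $h \in N$, take $P$ from Lemma \ref{l.dilation} with $g$ the
identity.  The morphism $(s,z,q) \mapsto (s, z + sP(s,z), hq)$ preserves $Z$,
so the set $Z_0$ is stable under $N$ acting on $X$ only.  The cuts of Step 3
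now end with subvarieties of $X$ that are stable under $T$ and $N$, hence
under $B$. \done

\section{Schubert varieties}

We indicate how the applications in \cite[\S 4]{Graham} follow; the
deductions are the ones made there.

\subsection{Peterson's conjecture}

Let $B = TN$ be a Borel subgroup of a semisimple group $G$, and call the
weights of $\nf$ the positive roots.  The $N$-orbits on $X = G/B$ are the
Schubert cells, whose closures $X_w$ are indexed by the Weyl group.  Theorem
\ref{t.main} gives the following.

\begin{corollary} \label{c.peterson}
Each structure constant $a^w_{uv}$ of $H^*_T(G/B)$ is a sum of products of
distinct positive roots.  In particular, it is a polynomial in the simple
roots with nonnegative integer coefficients. \done
\end{corollary}

The theorem applies equally to partial flag varieties and to the Schubert
varieties themselves.  For the basis dual to the opposite Schubert varieties,
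one uses the opposite Borel subgroup, and each root is replaced by its
negative.

\medskip

\textbf{Example.}  Let $G = SL_2$, with positive root $\alpha$ and Weyl group
$\{1, r\}$.  The group $N = \C$ acts on $X = \P^1$ by
$n \cdot [p_0 : p_1] = [p_0 + n p_1 : p_1]$, and $\lambda_s(n) = sn$.  The
orbit closures are $X_1 = \{p_1 = 0\}$ and $X_r = X$.  The family $Z$ attached
to $X_r$ is the hypersurface
$$
s\,(q_0 p_1 - p_0 q_1) = z\, p_1 q_1 .
$$
Its special fiber $z\, p_1 q_1 = 0$ has three components.  The first lies in
the hyperplane $z = 0$ and acquires a factor $\alpha$, while the other two
meet that hyperplane transversally.  Hence
$$
[\delta(X)]_T = \alpha\,[X_r \times X_r]_T + [X_1 \times X_r]_T
 + [X_r \times X_1]_T ,
$$
and $a^r_{rr} = \alpha$.

\subsection{Billey's conjecture}

Let $p^{uv}_w$ be the structure constants for the functions $\xi^w$ of
Kostant and Kumar \cite{KK}.  Arabia \cite[Theorem 4.2.1]{Arabia} proved that
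$p^{u^{-1},v^{-1}}_{w^{-1}} = a^w_{uv}$; the conventions are compared in
\cite[\S 4.2]{Graham}.  Corollary \ref{c.peterson} therefore yields the
inequality conjectured by Billey \cite{Billey}.

\begin{corollary} \label{c.billey}
We have $p^{uv}_w(\nu) \ge 0$ at every $\nu \in \mbox{\rm Lie }T$ on which all
positive roots take positive values. \done
\end{corollary}

\subsection{The Kac--Moody case}

Let $G/B$ be the flag variety of a Kac--Moody group; see \cite{Kumar} for the
following facts.  Each Schubert variety $X_w$ is a finite-dimensional
projective variety.  The group $B$ acts on it through a finite-dimensional
quotient $T N_w$, where $N_w$ is unipotent and the weights of
$\mbox{Lie }N_w$ are positive roots.  The $N_w$-orbits on $X_w$ are the
Schubert cells indexed by $u \le w$.

The basis $\{x_u\}$ of $H^*_T(G/B)$ is characterized by
$\int_{X_v} x_u = \delta_{uv}$.  So the $x_u$ with $u \le w$ restrict to the
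dual basis of $H^*_T(X_w)$, and the others restrict to zero.  It follows that
$a^w_{uv} = \int_{X_w} x_u x_v$ is either zero or a structure constant of
$H^*_T(X_w)$, and Theorem \ref{t.main} applies.

\begin{corollary}
For the flag variety of a Kac--Moody group, each $a^w_{uv}$ is a polynomial
in the simple roots with nonnegative integer coefficients. \done
\end{corollary}

Arabia's theorem holds in this setting, so Corollary \ref{c.billey} does too.

\end{document}
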